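\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rems}[teo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Xf}{X_{\rm fin}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}

\title{\bf The Resolvent Algebra: Automorphisms and Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\cR(X)$ be the resolvent algebra over a separable pre--Hilbert space $X$ of uncountable linear dimension, such as any of the usual spaces of test functions. We ask whether $\cR(X)$ admits interacting dynamics. Every automorphism is shown to have a canonical affine part and to be nonlinear only in a countable dimensional subspace of $X$. Hence the resolvent algebra of a Bose field on $\R^d$ has no translation invariant automorphisms other than Bogoliubov transformations combined with shifts of the field. The same obstruction applies to Segal's algebra, which contains all bounded functions of finitely many fields. Our main theorem states that every one--parameter group of automorphisms of $\cR(X)$ is conjugate to a free dynamics, provided its linear part is weakly continuous and has no nonzero finite dimensional invariant subspace. For unitary linear parts the latter condition is also necessary. \\[3mm]
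{\bf Keywords:} resolvent algebra, canonical commutation relations, automorphism, interacting dynamics, Haag's theorem, ideal
\end{abstract}

\section{Introduction}

Buchholz and Grundling \cite{BG} introduced the resolvent algebra in order to have a C*--algebra of the canonical commutation relations on which interacting time evolutions act by automorphisms. Buchholz \cite{Bu14} clarified its ideal structure and concluded by pointing to the ideals as a tool for constructing such evolutions. In the present article we use the ideals to find the limits of this program for infinite systems.

We begin with the background. A Bose field assigns to each element $f$ of a symplectic space $(X,\sigma)$ a selfadjoint operator $\phi(f)$, subject to $[\phi(f),\phi(g)]=i\sigma(f,g)$. A free time evolution acts on it by affine transformations,
\[
\phi(f)\longmapsto \phi(T_tf)+c_t(f) .
\]
These preserve the Weyl algebra, generated by the exponentials of the field. They also preserve the resolvent algebra, generated by the operators $(i\lambda-\phi(f))^{-1}$. The two algebras behave differently under perturbations. For the Weyl algebra, Fannes and Verbeure \cite{FV} found an obstruction already for one particle in a potential. The resolvent algebra accommodates large classes of potentials for finitely many degrees of freedom \cite{BG,BG15}. It also accommodates infinite lattices of pinned oscillators coupled by bounded potentials \cite{BG,Bu17}.

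In these infinite models the free evolution moves each test function within a finite dimensional space. Fields and phonons behave differently, since their wave packets spread. For nonrelativistic fields with pair interactions, Buchholz obtained automorphisms after enlarging the algebra of observables \cite{Bu18,Bu20}, and the same enlargement is used for lattice bosons in \cite{DLL}. The closest predecessor of the present work is a recent paper of Kanda \cite{Ka}. He considers linear flows with bounded generator, perturbed by finitely many terms $V(\phi(f))$ with $V\in C_0(\R)$. He shows that the resolvent algebra stays invariant precisely if the terms for which $f$ has an infinite dimensional orbit span cancel. He also proves that, for small times, it is not invariant under the dynamics of harmonic crystals with bounded on--site anharmonicities.

Those results concern particular Hamiltonians. They leave open whether some other interaction, possibly singular or renormalized, acts on the resolvent algebra of a field. We settle this question by analyzing arbitrary automorphisms, with no Hamiltonian given. There are three main results.

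First, each automorphism $\beta$ has a canonical affine part, and its nonlinearity is confined to a subspace $K(\beta)\subset X$ of countable dimension (Theorem~\ref{structure}). Since a nonzero test function on $\R^d$ has uncountably many linearly independent translates, all translation invariant automorphisms are affine. Choosing other bounded functions of the field does not help. In an irreducible representation, a translation invariant time evolution is affine as soon as the evolved resolvents, or the evolved Weyl operators, are norm limits of bounded functions of finitely many fields (Corollary~\ref{haag}). This resembles Haag's theorem \cite{Ha}. But the latter forbids interaction in a particular representation, whereas here the obstruction lies in the algebra.

Second, and this is the principal result, translation invariance is not needed. Suppose that the linear part $T_t$ of a dynamics has no nonzero finite dimensional invariant subspace. Then a single automorphism transforms the dynamics into a free one (Theorem~\ref{main}). For unitary $T_t$ this is sharp: the resolvent algebra carries a dynamics with linear part $T_t$ which is not conjugate to a free one if and only if $T_t$ has an eigenvector in $X$ (Corollary~\ref{sharp}).

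Third, for an arbitrary free dynamics, a perturbation which is norm continuous in the interaction picture can only involve the finite dimensional invariant subspaces (Theorem~\ref{pert}). So the restriction to such subspaces, found in \cite{Ka} for special potentials, is a general feature of the algebra.

Some of our tools have been used before. The retractions onto subalgebras, and their description as limits of phase space translations, are taken from the work of Georgescu and Iftimovici \cite{GI}. Shifts of the field serve in \cite{Ka} to show that certain operators do not belong to the resolvent algebra. The passage from a subgroup to its normalizer in Sect.~\ref{dyn} follows a pattern familiar from cocycle superrigidity \cite{Po}.

Sect.~\ref{facts} fixes the notation and collects known facts. In Sect.~\ref{inter} we establish the countability of the nonlinear modes and draw the consequences for translation invariant theories. In Sect.~\ref{affine} the affine part of an automorphism is extracted from the ideal structure. One--parameter groups are treated in Sect.~\ref{dyn}, and we end with some comments on the scope of the results.

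\section{Retractions and shifts -- definitions and facts}
\label{facts}

Throughout, $X$ is a separable complex pre--Hilbert space of uncountable linear dimension, and $\sigma=\mathrm{Im}\langle\cdot,\cdot\rangle$. Examples are $\mathcal D(\R^d)$, $\mathcal S(\R^d)$, $L^2(\R^d)$, $\ell^1(\Z^d)$ and $\ell^2(\Z^d)$. The words subspace and linear refer to the real scalars, and countable includes finite. We write $X^*$ for the space of \emph{all} linear functionals on $X$. For a subspace $Y$, we denote by $Y^\circ\subset X^*$ its annihilator and by $Y^\perp\subset X$ its symplectic complement.

A \emph{canonical field} is a family of selfadjoint operators $\phi(f)$, $f\in X$, whose exponentials $W(f)=e^{i\phi(f)}$ satisfy $W(tf)=e^{it\phi(f)}$ and
\[
W(f)W(g)=e^{-i\sigma(f,g)/2}\,W(f+g).
\]
Thus $\Ad W(g)$ maps $\phi(f)$ to $\phi(f)+\sigma(f,g)$. The resolvent algebra $\cR(X)$ is the universal unital C*--algebra generated by elements $R(\lambda,f)$, where $\lambda\in\R\setminus\{0\}$ and $f\in X$, with the relations
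\begin{gather*}
R(\lambda,0)=-i/\lambda,\qquad R(\lambda,f)^*=R(-\lambda,f),\qquad \nu R(\nu\lambda,\nu f)=R(\lambda,f),\\
R(\lambda,f)-R(\mu,f)=i(\mu-\lambda)R(\lambda,f)R(\mu,f),\\
[R(\lambda,f),R(\mu,g)]=i\sigma(f,g)R(\lambda,f)R(\mu,g)^2R(\lambda,f),\\
R(\lambda,f)R(\mu,g)=R(\lambda+\mu,f+g)\big(R(\lambda,f)+R(\mu,g)+i\sigma(f,g)R(\lambda,f)^2R(\mu,g)\big),
\end{gather*}
whenever the parameters are nonzero. For any subspace $Y$, degenerate or not, $\cR(Y)\subset\cR(X)$ is the C*--subalgebra generated by the $R(\lambda,f)$ with $f\in Y$. A representation is \emph{regular on} $Y$ if these generators are represented by injective operators. It is \emph{regular} if this holds for $Y=X$. We use the following facts from \cite[Sects.~4, 5]{BG} and \cite[Prop.~2.6, Lem.~3.1, Thm.~4.6]{Bu14}.

\begin{pro}\label{known}
\begin{itemize}
\item[(i)] The regular representations correspond bijectively to the canonical fields, through $R(\lambda,f)\mapsto(i\lambda-\phi(f))^{-1}$. A representation which is regular on a nondegenerate subspace $Y$ is faithful on $\cR(Y)$.
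\item[(ii)] Let $\pi$ be irreducible. The vectors $f$ for which $\pi(R(\lambda,f))$ is injective form a subspace $Y$. The operator $\pi(R(\lambda,f))$ is zero for $f\notin Y$, and it is a nonzero scalar for $f\in Y\cap Y^\perp$. In particular, faithful irreducible representations are regular.
\item[(iii)] The characters of $\cR(X)$ correspond to the pairs $(Z,c)$ of an isotropic subspace $Z$ and a linear functional $c$ on $Z$. The value on $R(\lambda,f)$ is $(i\lambda-c(f))^{-1}$ for $f\in Z$ and $0$ otherwise.
\item[(iv)] If $S$ is finite dimensional and nondegenerate, $\cR(S)$ is the resolvent algebra of $S$. Up to equivalence, its only faithful irreducible representation is the Schr\"odinger representation, whose range contains the compact operators.
\end{itemize}
\end{pro}

We identify $\cR(X)$ with its image in the Fock representation, which is irreducible and acts on a separable Hilbert space. For $f\neq0$ the algebra $\cR(\R f)$ consists of the operators $F(\phi(f))$ with $F\in C(\R\cup\{\infty\})$. We often describe a homomorphism by its action on $\phi(f)$, meaning its action on these functions.

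Each $\ell\in X^*$ defines an automorphism $\delta_\ell:\phi(f)\mapsto\phi(f)+\ell(f)$, called a \emph{shift} \cite[Prop.~3.7]{BG}. If $\ell_n\to\ell$ pointwise, then $\delta_{\ell_n}(A)\to\delta_\ell(A)$ in norm for all $A$. We put $\alpha_g\doteq\delta_{\sigma(\cdot,g)}=\Ad W(g)$.

Let $Y$ be a subspace, let $T:Y\to X$ be linear and preserve $\sigma$, and let $c$ be a linear functional on $Y$. Then there is an endomorphism of $\cR(X)$ with
\begin{equation}\label{hom}
\phi(f)\mapsto\phi(Tf)+c(f)\quad(f\in Y),\qquad R(\lambda,f)\mapsto0\quad(f\notin Y).
\end{equation}
For $c=0$ one checks the defining relations, and the general case follows by first applying a shift. If $Y=X$ and $T$ is bijective, we obtain the \emph{affine} automorphisms, and we call $T$ the \emph{linear part}. If $T$ is the inclusion of $Y$ and $c=0$, we obtain a retraction $p_Y:\cR(X)\to\cR(Y)$, cf.\ \cite{GI}. For $Y=\{0\}$ this is the character $p_0$ which annihilates all $R(\lambda,f)$ with $f\neq0$.

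\begin{lem}\label{retr}
Let $A\in\cR(X)$, let $Y,Z$ be subspaces and let $\ell\in X^*$.
\begin{itemize}
\item[(i)] One has $p_Yp_Z=p_{Y\cap Z}$, and $a\,p_Y=p_{TY}\,a$ for any affine $a$ with linear part $T$. Moreover, $p_E(A)\to A$ in norm as $E$ runs through the directed set of finite dimensional subspaces.
\item[(ii)] In every regular representation, $\delta_{s\ell}(A)\to p_{\ker\ell}(A)$ strongly as $s\to\infty$. The same holds for $\cR(S)$ in its Schr\"odinger representation.
\item[(iii)] If $\delta_\ell(A)=A$ for all $\ell\in Y^\circ$, then $A\in\cR(Y)$.
\end{itemize}
\end{lem}

\begin{proof}
Statements (i) and (ii) are evident for the generators. They extend to polynomials and then, by norm density, to all $A$. In case (iii), part (ii) gives $A=p_{\ker\ell}(A)$ for all $\ell\in Y^\circ$. Given a finite dimensional $E$, pick $\ell_1,\dots,\ell_n\in Y^\circ$ whose common kernel meets $E$ in $E\cap Y$. Then $p_E(A)=p_{E\cap Y}(A)\in\cR(Y)$, and (i) implies $A\in\cR(Y)$.
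\end{proof}

\section{Interaction spaces and translation invariance}
\label{inter}

In this section we work in a larger algebra, which goes back to Segal \cite{Se}. It contains the Weyl algebra, the resolvent algebra, and every other C*--algebra generated by bounded functions of finitely many fields.

\begin{defi}
Let $\phi$ be a canonical field. For finite dimensional $E\subset X$ put $\cM(E)\doteq\{W(f):f\in E\}''$. The Segal algebra $\cS(\phi)$ is the norm closure of the union of the algebras $\cM(E)$.
\end{defi}

Given $\ell\in X^*$ and a finite dimensional $E$, there is some $g\in X$ with $\sigma(\cdot,g)=\ell$ on $E$. The restriction of $\Ad W(g)$ to $\cM(E)$ depends only on the restriction of $\ell$ to $E$. So the shifts $\delta_\ell$ extend to a group of automorphisms of $\cS(\phi)$. By norm approximation, each $A\in\cS(\phi)$ has the following two properties.
\begin{itemize}
\item[(a)] The function $s\mapsto\delta_{s\ell}(A)$ is strongly continuous.
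\item[(b)] For each $\varepsilon>0$ there is a finite dimensional $E$ such that $\|\delta_\ell(A)-\delta_{\ell'}(A)\|<\varepsilon$ whenever $\ell=\ell'$ on $E$.
\end{itemize}

We now compare $\phi$ with a second canonical field $\phi'$, to be thought of as the field at a later time. The idea is that countably many of the operators $\phi'(h)$ are already irreducible, and that these depend on only countably many modes of $\phi$. A shift in the remaining modes can therefore change $\phi'$ only by constants.

\begin{teo}\label{count}
Let $\phi,\phi'$ be canonical fields on the same separable Hilbert space, with $\phi'$ irreducible. Let $F$ be one of the two functions $(i-x)^{-1}$ and $e^{ix}$, and assume that $A_f\doteq F(\phi'(f))\in\cS(\phi)$ for all $f\in X$. Let $\cN$ be the set of all $\ell\in X^*$ for which there are real numbers $c(\ell,f)$ with
\begin{equation}\label{defN}
\delta_{s\ell}(A_f)=F\big(\phi'(f)+s\,c(\ell,f)\big),\qquad s\in\R,\ f\in X.
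\end{equation}
\begin{itemize}
\item[(i)] There are a subspace $K\subset X$ of countable dimension and a map $y:X\to X$ such that $\cN=K^\circ$ and $c(\ell,f)=\ell(y(f))$ for $\ell\in\cN$.
\item[(ii)] If $K=\{0\}$, then $\phi'(f)=\phi(Tf)+c(f)$, where $T$ and $c$ are linear and $T$ preserves $\sigma$.
\end{itemize}
\end{teo}

\begin{proof}
(i) Put $W'(f)=e^{i\phi'(f)}$. As the Hilbert space is separable, there is a countable set $D\subset X$ such that the $W'(h)$, $h\in D$, are strongly dense in $\{W'(f):f\in X\}$. They therefore act irreducibly. Each $A_h$ is a norm limit of a sequence of elements of algebras $\cM(E)$. Let $K_0$ be the span of the countably many spaces $E$ which occur for $h\in D$. For $\ell\in K_0^\circ$, the shift $\delta_\ell$ fixes all $A_h$ with $h\in D$. We claim that $K_0^\circ\subset\cN$.

Suppose first that $F(x)=e^{ix}$. Then $\delta_\ell(W'(f))$ and $W'(f)$ have the same commutation relations with each $W'(h)$, $h\in D$. So they differ by a phase. For $\delta_{s\ell}$ this phase is a character of $s$, and it is continuous by (a). This gives \eqref{defN}.

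Suppose next that $F(x)=(i-x)^{-1}$. Then $R(\lambda,f)\mapsto\delta_\ell\big((i\lambda-\phi'(f))^{-1}\big)$ defines a faithful representation of $\cR(X)$. It is irreducible, because its range contains the $A_h$. By Proposition~\ref{known} it comes from a canonical field $\phi''$, which agrees with $\phi'$ on $D$. The operators $e^{it\phi''(f)}W'(tf)^*$ commute with all $W'(h)$, $h\in D$, so they are scalars. Hence $\phi''(f)-\phi'(f)$ is a constant. For $\delta_{s\ell}$ this constant is additive in $s$. It is also continuous in $s$, by (a), since $F(\phi'(f)+c_n)$ converges strongly to $F(\phi'(f))$ only if $c_n\to0$. This gives \eqref{defN} and proves the claim.

Clearly $\cN$ is a subspace, and $c(\ell,f)$ is uniquely determined and linear in $\ell\in\cN$. Fix $f\neq0$ and choose $E$ according to (b) for $A=A_f$ and $\varepsilon=1/2$. The spectrum of $\phi'(f)$ is $\R$. So if $\ell\in\cN$ vanishes on $E$, then
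\[
\sup_x|F(x+s\,c(\ell,f))-F(x)|\le1/2\qquad\text{for all }s,
\]
which forces $c(\ell,f)=0$. Hence there is $y(f)\in E$ with $c(\ell,f)=\ell(y(f))$ for all $\ell\in\cN$. We put $y(0)=0$.

Let $K\subset K_0$ be the common kernel of the functionals in $\cN$, and let $\ell\in K^\circ$. On any given finite dimensional subspace, $\ell$ agrees with some element of $\cN$. Taking this subspace large enough, and containing $y(f)$, we see from (b) that $\delta_{s\ell}(A_f)$ is arbitrarily close to $F(\phi'(f)+s\ell(y(f)))$. Hence $\ell\in\cN$, which proves $\cN=K^\circ$.

(ii) If $K=\{0\}$, we may take $\ell=\sigma(\cdot,g)$ in \eqref{defN}. For either choice of $F$ this yields
\begin{equation}\label{comm}
W(g)W'(f)W(g)^*=e^{i\sigma(y(f),g)}\,W'(f),\qquad f,g\in X.
\end{equation}
The field $\phi$ is irreducible, because $\cS(\phi)$ contains all $A_f$. Thus $W'(f)$ is a scalar multiple of $W(y(f))$, and $y$ is additive. By \eqref{comm}, the function $t\mapsto e^{ir\sigma(y(tf),g)}$ is continuous for each $r$. So the additive function $t\mapsto\sigma(y(tf),g)$ is measurable and hence linear. It follows that $T\doteq y$ is linear and that $W'(tf)=e^{itc(f)}W(tTf)$ for some real $c(f)$. The Weyl relations for $tf$ and $tg$, $t\in\R$, now show that $c$ is linear and that $T$ preserves $\sigma$.
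\end{proof}

We call $K$ the \emph{interaction space}. It is canonically attached to the pair $\phi,\phi'$, so it inherits their common symmetries.

\begin{cor}\label{haag}
Let $X\subset L^2(\R^d,\C^N)$ be invariant under the translations $\Gamma_x$, $x\in\R^d$. Let $\phi$ be an irreducible canonical field on a separable Hilbert space, and let $u_x$ be unitaries with $u_x\phi(f)u_x^*=\phi(\Gamma_xf)$. Let $U$ be a unitary which commutes with all $u_x$. Assume that $\Ad U$ maps the resolvent algebra, or the Weyl algebra, into $\cS(\phi)$. Then
\[
U\phi(f)U^*=\phi(Tf)+c(f),\qquad f\in X,
\]
where $T$ and $c$ are linear and $T$ preserves $\sigma$.
\end{cor}

\begin{proof}
Apply the theorem to $\phi'=U\phi\,U^*$. The automorphism $\Ad u_x$ of $\cS(\phi)$ maps $A_f$ to $A_{\Gamma_xf}$, and it conjugates $\delta_\ell$ into $\delta_{\ell\circ\Gamma_{-x}}$. Hence $\cN$ and $K$ are translation invariant. A nonzero trigonometric polynomial vanishes only on a null set. So, by Fourier transformation, the translates of a nonzero square integrable function are linearly independent. Since $K$ has countable dimension, $K=\{0\}$.
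\end{proof}

\begin{rems}
(a) The representation in this corollary is not assumed to be of Fock type, and the hypothesis concerns a single time. Relativistic fields are included, their Cauchy data being combined into complex test functions.

(b) Let $X$ be dense in $L^2(\R^d)$, and let $H$ be a Hamiltonian on Fock space with a translation invariant pair interaction and free part $H_0$. Suppose that $U=e^{itH}$ satisfies the hypothesis of the corollary. Since $U$ agrees with $e^{itH_0}$ on the vacuum and on the one--particle space, we get $c=0$ and $T=e^{-it\Delta}$. Hence $e^{itH}=e^{itH_0}$. So at every time at which the interaction has any effect, the evolution leads out of the resolvent algebra, and even out of $\cS(\phi)$.

(c) Invariance under a lattice of translations is not enough. Take $X=\mathcal D(\R^d)$ and a nonzero real $V\in C_0(\R)$. Let $h_n$, $n\in\Z^d$, be the lattice translates of a nonzero real test function of small support. The inner automorphisms $\Ad e^{iV(\phi(h_n))}$ commute, and only finitely many of them move a given resolvent. Their product is a non--affine automorphism of $\cR(X)$ which commutes with $\Z^d$. Its interaction space has countably infinite dimension.
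\end{rems}

\section{Ideals and the affine part of an automorphism}
\label{affine}

The map $y$ in Theorem~\ref{count} is determined only modulo $K$. For automorphisms of $\cR(X)$, the ideals allow us to remove this ambiguity. We first identify the character $p_0$ in intrinsic terms.

\begin{lem}\label{p0}
\begin{itemize}
\item[(i)] Every primitive ideal contained in $\ker p_0$ has the form $\ker p_Y$ with $Y$ nondegenerate.
\item[(ii)] Every automorphism $\beta$ of $\cR(X)$ satisfies $p_0\beta=p_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\pi$ be irreducible with $\ker\pi\subset\ker p_0$, and let $Y$ be as in Proposition~\ref{known}(ii). Suppose that $0\neq f\in Y\cap Y^\perp$. Then $R(1,f)-\rho\in\ker\pi$ for some $\rho\neq0$, whereas $p_0(R(1,f)-\rho)=-\rho$. So $Y$ is nondegenerate. Since $\pi=\pi\,p_Y$ and $\pi$ is faithful on $\cR(Y)$, we have $\ker\pi=\ker p_Y$.

(ii) For a primitive ideal $P$, let $\Omega(P)$ be the space of characters vanishing on $P$, with the weak* topology. Call a character $\omega$ \emph{ordinary} if, for some $P$, it has an open neighborhood in $\Omega(P)$ which is homeomorphic to $\R$. This property is invariant under automorphisms. We show that $p_0$ is the only character without it.

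Let $\omega=(Z,c)$ with $Z\neq\{0\}$. Choose $z\in Z$ and $g\in X$ with $\sigma(z,g)=1$, and put $S=\R z+\R g$ and $Z_0=Z\cap\{g\}^\perp$. By \eqref{hom} there is a homomorphism $\kappa$ onto $\cR(S)$ which maps $\phi(z_0+h)$ to $\phi(h)+c(z_0)$ for $z_0\in Z_0$, $h\in S$, and which annihilates all other resolvents. Its kernel $P$ is primitive. The space $\Omega(P)$ is the character space of $\cR(S)$, and $\omega$ belongs to the open subset on which $R(1,z)$ does not vanish. That subset consists of the linear functionals on $\R z$. So $\omega$ is ordinary.

Now let $p_0\in\Omega(P)$, so that $P=\ker p_Y$ as in (i). If $Y=\{0\}$, then $\Omega(P)$ is a point. Otherwise $Y$ contains infinitely many lines $\R f$. The characters of each $\cR(\R f)$, composed with $p_{\R f}$, form a circle in $\Omega(P)$. A basic neighborhood of $p_0$ imposes conditions on finitely many resolvents, so it contains all but finitely many of these circles. Since $\R$ contains no circle, $p_0$ is not ordinary.
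\end{proof}

\begin{lem}\label{lattice}
For each automorphism $\beta$ of $\cR(X)$ there is a linear bijection $T_0$ of $X$ such that $\beta(\ker p_Y)=\ker p_{T_0Y}$ for all subspaces $Y$.
\end{lem}

\begin{proof}
Note that $\ker p_Y\subset\ker p_Z$ if and only if $Z\subset Y$. Also, $\ker p_S$ is primitive if $S$ is finite dimensional and nondegenerate. By Lemma~\ref{p0}(i), these $\ker p_S$ are exactly the primitive ideals $P\subset\ker p_0$ for which the chains of primitive ideals between $P$ and $\ker p_0$ have bounded length. By Lemma~\ref{p0}(ii), they are permuted by $\beta$.

Every finite dimensional subspace $E$ is the intersection of two such spaces $S,S'$. Indeed, take any finite dimensional nondegenerate $S=E\oplus C$. Choose a linear injection $j$ of $C$ into an isotropic subspace of $S^\perp$, and put $S'=E\oplus\{h+jh:h\in C\}$. Moreover,
\[
\ker p_{S\cap S'}=\ker p_S+\ker p_{S'},
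\]
as one sees by writing $A=p_{S'}(A)+(A-p_{S'}(A))$. Hence $\beta$ permutes the ideals $\ker p_E$. It thereby induces a bijection of the set of finite dimensional subspaces which preserves inclusions in both directions.

By the fundamental theorem of projective geometry \cite{Fa}, such a bijection comes from a semilinear bijection $T_0$ of $X$. Since the field $\R$ has no nontrivial automorphisms, $T_0$ is linear. Finally, for arbitrary $Y$ the ideal $\ker p_Y$ is the intersection of the $\ker p_E$ with $E\subset Y$ finite dimensional.
\end{proof}

It follows that $\beta$ induces isomorphisms
\[
\beta_Y\doteq p_{T_0Y}\,\beta\upharpoonright\cR(Y):\ \cR(Y)\to\cR(T_0Y),\qquad p_{T_0Y}\,\beta=\beta_Y\,p_Y .
\]
We call them the \emph{reductions} of $\beta$. They are compatible with composition and with further reduction.

\begin{defi}
For a subspace $Y\subset X$, let $\cG(Y)$ be the group of automorphisms $\gamma$ of $\cR(Y)$ with the following two properties. The ideal $\cR(Y)\cap\ker p_Z$ is mapped onto itself for every subspace $Z\subset Y$, and the reduction $\gamma_{\R f}$ is the identity for every $f\in Y$.
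\end{defi}

For $Z\subset Y$, reduction is a homomorphism $\cG(Y)\to\cG(Z)$. The group $\cG(X)$ contains the inner automorphisms and is normalized by the affine ones. Its only affine element is the identity.

\begin{teo}\label{structure}
Let $\beta$ be an automorphism of $\cR(X)$.
\begin{itemize}
\item[(i)] There is a unique decomposition $\beta=\gamma\,a$ with $\gamma\in\cG(X)$ and $a$ affine. The map $\beta\mapsto a$ is a group homomorphism. We call $a$ the affine part of $\beta$, and its linear part $T$ the linear part of $\beta$.
\item[(ii)] There is a smallest subspace $K(\beta)$ such that $\delta_\ell\,\beta=\beta\,\delta_{\ell\circ T}$ for all $\ell\in K(\beta)^\circ$. It has countable dimension, and it is zero if and only if $\beta$ is affine. If $b,b'$ are affine and $b$ has linear part $T_b$, then $K(b\beta b')=T_bK(\beta)$.
\item[(iii)] One has $\beta(R(\lambda,f))\in\cR(K(\beta)+\R Tf)$ for all $f$. If $\gamma\in\cG(X)$ and $Y\cap K(\gamma)=\{0\}$, then $\gamma_Y=\id$.
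\end{itemize}
\end{teo}

\begin{proof}
The Fock representation composed with $\beta$ is faithful and irreducible, so it comes from a canonical field $\phi'$. Let $K$ and $y$ be given by Theorem~\ref{count}. For $\ell\in K^\circ$, the representation $\delta_\ell\beta$ has the field $\phi'+\ell\circ y$. Hence $y$ is linear modulo $K$, and $\delta_\ell\beta=\beta\delta_{\ell\circ y}$. We construct the affine part in three steps.

In the first step we normalize the map $T_0$ of Lemma~\ref{lattice}. Let $T_0f\notin K$. The isomorphism $\beta_{\R f}$ preserves the point at infinity, so it has the form $\phi(f)\mapsto k(\phi(T_0f))$ for a homeomorphism $k$ of $\R$. Since shifts commute with retractions,
\[
k(x+\ell(T_0f))=k(x)+\ell(y(f)),\qquad x\in\R,\ \ell\in K^\circ .
\]
Thus $y(f)=\nu_fT_0f$ modulo $K$ for some $\nu_f\neq0$, and $k(x)=\nu_fx+k(0)$. If $T_0f$ and $T_0g$ are independent modulo $K$, linearity gives $\nu_f=\nu_{f+g}=\nu_g$. As $K$ has infinite codimension, $\nu_f=\nu$ is constant. Put $T\doteq\nu T_0$. Then $y=T$ modulo $K$ on all of $X$, so
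\begin{equation}\label{intertw}
\delta_\ell\,\beta=\beta\,\delta_{\ell\circ T},\qquad\ell\in K^\circ .
\end{equation}
Moreover, for $Tf\notin K$ there is a real number $c(f)$ such that
\begin{equation}\label{line}
\beta_{\R f}:\ \phi(f)\longmapsto\phi(Tf)+c(f).
\end{equation}

In the second step we show that $T$ preserves $\sigma$ and that \eqref{line} holds for all $f$. Let $\sigma(f,g)\neq0$ and $Tg\notin K+\R Tf$, and put $E=\R f+\R g$. The plane $TE$ is nondegenerate, because $\cR(TE)\cong\cR(E)$ is not abelian. By Proposition~\ref{known}(iv), $\beta_E=\Ad U$ for a unitary $U$ between the two Schr\"odinger representations. Choose $\ell\in K^\circ$ with $\ell(Tf)=0$ and $\ell(Tg)=1$. The shift $\delta_{s\ell}$ is implemented on $\cR(TE)$ by $W(sTf/\sigma(Tg,Tf))$. The shift $\delta_{s\ell\circ T}$ is implemented on $\cR(E)$ by $W(sf/\sigma(g,f))$. So \eqref{intertw} and irreducibility give
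\begin{equation}\label{plane}
U\phi(f)U^*=\frac{\sigma(f,g)}{\sigma(Tf,Tg)}\,\phi(Tf)+{\rm const}.
\end{equation}
Comparing with \eqref{line}, we find that $\sigma(Tf,Tg)=\sigma(f,g)$ whenever $\sigma(f,g)\neq0$ and $Tf,Tg$ are independent modulo $K$.

For arbitrary $f,g$, choose $f_1,g_1$ with $\sigma(f_1,g_1)\neq0$ such that $Tf_1,Tg_1$ are independent modulo $K+\R Tf+\R Tg$. The equality then holds for the pair $f+rf_1$, $g+rg_1$ if $r$ is large. Being polynomial in $r$, it also holds for $r=0$. So $T$ preserves $\sigma$. Every $f\neq0$ has a partner $g$ as required for \eqref{plane}, hence \eqref{line} holds for all $f$. Evidently $c(rf)=rc(f)$.

In the third step we show that $c$ is additive. Multiplying $\beta$ from the right by an affine automorphism, we may assume that $T=1$. Let $f,g,U$ be as in the second step. We work in the Schr\"odinger representation of $E$ and write $W'(h)=UW(h)U^*$. By \eqref{plane}, $W'(tf)=e^{itc(f)}W(tf)$. Consequently $V_t\doteq W'(tg)W(tg)^*$ commutes with $\phi(f)$, so it is a function of $\phi(f)$. For $g_r\doteq g+rf$ the Weyl relations give
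\[
W'(tg_r)=e^{itrc(f)}\,V_t\,W(tg_r).
\]
We conjugate this equation with $W(sg_r)$ and let $s\to\infty$. By Lemma~\ref{retr}(ii) and \eqref{line}, the generator of the left hand side converges to $\phi(g_r)+c(g_r)$ in the strong resolvent sense. Therefore
\[
W(sg_r)\,V_t\,W(sg_r)^*\longrightarrow e^{it(c(g_r)-rc(f))}\qquad\text{strongly}.
\]
The left hand side does not depend on $r$, because $V_t$ is a function of $\phi(f)$. Hence $c(f+g)=c(f)+c(g)$ whenever $\sigma(f,g)\neq0$ and $g\notin K+\R f$.

Now let $f_1$, $f_2$ and $f_1+f_2$ be nonzero. Choose $g\notin K+\R f_1+\R f_2$ such that $\sigma(f_2,g)$, $\sigma(f_1,f_2+g)$ and $\sigma(f_1+f_2,g)$ are all nonzero. Then
\[
c(f_1+f_2)+c(g)=c(f_1+f_2+g)=c(f_1)+c(f_2)+c(g).
\]
So $c$ is linear.

We return to the original $\beta$. Let $a$ be the affine automorphism given by $T$ and $c$. Then $\beta a^{-1}\in\cG(X)$, and (i) follows from the remarks preceding the theorem.

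By \eqref{intertw} and the definition of $\cN$, the space $K(\beta)\doteq K$ has the minimality property stated in (ii). Its transformation rule follows from $\delta_\ell\,b=b\,\delta_{\ell\circ T_b}$.

Relation \eqref{intertw} also shows that $\beta(R(\lambda,f))$ is fixed by all $\delta_\ell$ with $\ell\in(K+\R Tf)^\circ$. By Lemma~\ref{retr}(iii) it lies in $\cR(K+\R Tf)$. If $\gamma\in\cG(X)$, $f\in Y$ and $Y\cap K(\gamma)=\{0\}$, then $Y\cap(K(\gamma)+\R f)=\R f$. Hence $\gamma_Y(R(\lambda,f))=\gamma_{\R f}(R(\lambda,f))=R(\lambda,f)$. This proves (iii). Taking $Y=X$, we see that $K(\beta)=\{0\}$ implies that $\beta$ is affine. The converse is clear.
\end{proof}

In particular, let $X\subset L^2(\R^d,\C^N)$ be translation invariant, and let $\beta$ commute with the translations. Then $K(\beta)$ is translation invariant and hence zero. \emph{So all translation invariant automorphisms of the resolvent algebra are affine}, whether or not they are unitarily implemented in some representation.

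\section{Dynamics}
\label{dyn}

We turn to one--parameter groups. The only continuity we require is that of the linear part.

\begin{defi}
A dynamics is a homomorphism $t\mapsto\beta_t$ from $\R$ into the automorphism group of $\cR(X)$ whose linear part $T_t$ is weakly continuous, meaning that all functions $t\mapsto\sigma(T_tf,g)$ are continuous. It is free if all $\beta_t$ are affine. We denote by $\Xf$ the sum of all finite dimensional subspaces invariant under the group $T_t$.
\end{defi}

By Theorem~\ref{structure}(i), the affine parts $a_t$ of a dynamics form a free dynamics. The following lemma shows that, away from $\Xf$, the linear flow moves subspaces into general position.

\begin{lem}\label{generic}
Let $E,E'$ be finite dimensional subspaces with $E\cap\Xf=\{0\}$. Then the set $\Sigma=\{t\in\R:T_tE\cap E'\neq\{0\}\}$ is closed and nowhere dense.
\end{lem}

\begin{proof}
Closedness follows from weak continuity and the compactness of the unit sphere of $E\oplus E'$.

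We identify $f\in X$ with the family of functions $r\mapsto\sigma(T_rf,g)$, indexed by $g\in X$. This embeds $X$ into the space of families of distributions on $\R$. There $T_t$ acts by translation, and its generator is $L=d/dr$. If $q$ is a nonzero polynomial, then $T_t$ acts on the kernel of $q(L)$ as a polynomial in $L$ of degree less than $\deg q$. So $q(L)f=0$ with $f\in X$ implies $f\in\Xf$. Hence no nonzero element of $E$ is a torsion element of the finitely generated $\R[L]$--module $M=\R[L]E$. The quotient of $M$ by its torsion is isomorphic to some $\R[L]^n$. We define the degree of an element of $M$ as the degree of its image in $\R[L]^n$, the degree of zero being $-\infty$.

Suppose that $\Sigma$ contains an open interval. On it the linear maps $(e,e')\mapsto T_te-e'$, defined on $E\oplus E'$, have nonzero kernel. Near a point where their rank is maximal, the kernel is given by finitely many linear equations of constant rank. These are obtained by pairing with test functions, so their coefficients are smooth in $t$. On a smaller interval we thus find smooth functions $e(t)\in E\setminus\{0\}$ and $e'(t)\in E'$ with $T_te(t)=e'(t)$.

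Let $m$ be the maximal degree of $e(t)$ on this interval, attained at $t_0$. All derivatives of $e(t)$ have degree at most $m$. Differentiating $k$ times gives
\[
T_t\,(L+\partial_t)^k\,e(t)=\partial_t^k\,e'(t)\in E' .
\]
At $t_0$ the element $(L+\partial_t)^ke(t)$ has degree exactly $m+k$. So these elements are linearly independent for $k=0,1,2,\dots$. Since $T_{t_0}$ is injective and $E'$ is finite dimensional, this is a contradiction.
\end{proof}

Suppose now that $\Xf=\{0\}$. By Baire's theorem, for any two countable dimensional subspaces $K,Y$ there are times $u$ with $T_uK\cap Y=\{0\}$. Fix a countable dense subset of $X$. Let $\cY$ be the family of all countable dimensional subspaces which contain it and are invariant under $T_q$, $q\in\Q$. This family is directed, covers $X$, and is closed under unions of increasing sequences.

We shall linearize a given dynamics on each $\cR(Y)$, $Y\in\cY$. The next lemma guarantees that the results fit together.

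\begin{lem}\label{unique}
Let $a_t$ be a free dynamics with $\Xf=\{0\}$, and let $Y\in\cY$. If $\gamma\in\cG(Y)$ commutes with $a_q\upharpoonright\cR(Y)$ for all $q\in\Q$, then $\gamma=\id$. Consequently, the identity is the only element of $\cG(X)$ which commutes with all $a_q$.
\end{lem}

\begin{proof}
Fix a finite dimensional $E\subset Y$ and a nonzero $f\in Y$. We show that $\gamma_E$ commutes with $\alpha_f$. Let $Y$ be the union of an increasing sequence of finite dimensional spaces $E_n\supset E+\R f$. By Lemma~\ref{generic} there are rational numbers $q_n\to0$ such that
\[
T_{q_n}E\cap E_n=\{0\},\qquad f_n\doteq T_{-q_n}f\notin E_n .
\]
Put $Y_n\doteq E+\R f_n$ and $\Phi_n\doteq a_{-q_n}(\phi(f))$. Thus $\Phi_n$ differs from $\phi(f_n)$ by a constant.

We have $Y_n\cap E_n=E$ and $T_{q_n}Y_n\cap E_n=\R f$. Also $p_{E_n}(B)\to B$ for all $B\in\cR(Y)$. Hence, for $A\in\cR(E)$ and $F\in C_0(\R)$,
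\begin{equation}\label{lim1}
\gamma_{Y_n}(A)\to\gamma_E(A),\qquad p_{T_{q_n}Y_n}\gamma\big(F(\phi(f))\big)\to F(\phi(f))
\end{equation}
in norm. We apply $a_{-q_n}$, which commutes with $\gamma$, to the second relation and obtain
\begin{equation}\label{lim2}
\big\|\gamma_{Y_n}(F(\Phi_n))-F(\Phi_n)\big\|\to0,\qquad F\in C_0(\R).
\end{equation}

Put $F_1(x)=e^{ix}F(x)$. For all $A\in\cR(E)$ one has the identity
\begin{equation}\label{cov}
F_1(\Phi_n)\,A\,F(\Phi_n)=F(\Phi_n)\,\alpha_{f_n}(A)\,F_1(\Phi_n)
\end{equation}
in $\cR(Y_n)$. By weak continuity of $T_t$, moreover, $\alpha_{f_n}(A)\to\alpha_f(A)$ in norm. We apply $\gamma_{Y_n}$ to \eqref{cov}, use \eqref{lim1} and \eqref{lim2}, and compare the result with \eqref{cov} for $\gamma_E(A)$ in place of $A$. After removing the unitary factor $e^{i\Phi_n}$, this gives
\[
\|F(\Phi_n)\,B\,F(\Phi_n)\|\to0,\qquad\text{where }B\doteq\alpha_f\gamma_E(A)-\gamma_E\alpha_f(A)\in\cR(E).
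\]

Let $S\supset E$ be finite dimensional and nondegenerate. Let $g_n,g\in S$ be the vectors which induce, through $\sigma$, the same functionals on $S$ as $f_n,f$ respectively. Then $g_n\to g$. The linear map on $Y_n=E\oplus\R f_n$ which fixes $E$ and sends $f_n$ to $g_n$ preserves $\sigma$. By \eqref{hom} there is a homomorphism which fixes $\cR(E)$ and maps $\Phi_n$ to $\phi(g_n)$. Hence $\|F(\phi(g_n))BF(\phi(g_n))\|\to0$. Taking the strong limit in the Fock representation, we get $F(\phi(g))BF(\phi(g))=0$ for all $F\in C_0(\R)$. So $B=0$.

As $Y$ is dense in $X$, the automorphisms $\alpha_f$, $f\in Y$, exhaust the shifts of $\cR(E)$. Thus $\gamma_E$ commutes with all shifts. For $e\in E$, Lemma~\ref{retr}(iii) now shows that $\gamma_E(R(\lambda,e))\in\cR(\R e)$. This operator therefore equals $\gamma_{\R e}(R(\lambda,e))=R(\lambda,e)$. So $\gamma_E=\id$, and hence $p_E\gamma=p_E$ on $\cR(Y)$, for all $E$. It follows that $\gamma=\id$. The last statement is obtained by reduction to each $Y\in\cY$.
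\end{proof}

With these preparations we can establish the principal result.

\begin{teo}\label{main}
Let $\beta_t$ be a dynamics of $\cR(X)$ whose linear part has no nonzero finite dimensional invariant subspace, and let $a_t$ be its affine part. Then there is a unique $\psi\in\cG(X)$ such that
\[
\beta_t=\psi\,a_t\,\psi^{-1},\qquad t\in\R .
\]
\end{teo}

\begin{proof}
Write $\beta_t=\gamma_ta_t$ with $\gamma_t\in\cG(X)$. In a first step we show that for each $Y\in\cY$ there is a unique $\psi_Y\in\cG(Y)$ with
\begin{equation}\label{local}
(\beta_q)_Y\,\psi_Y=\psi_Y\,a_q\quad\text{on }\cR(Y),\qquad q\in\Q .
\end{equation}
Uniqueness follows from Lemma~\ref{unique}. For existence, recall that the spaces $K(\gamma_q)$, $q\in\Q$, have countable dimension. So we can choose $u\in\R$ such that $T_uK(\gamma_q)\cap Y=\{0\}$ for all $q\in\Q$. The equation $\beta_q\beta_u=\beta_u\beta_q$ can be written as
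\[
\beta_q\,\gamma_u=\gamma_u\,(a_u\gamma_qa_{-u})\,a_q .
\]
The automorphism in parentheses belongs to $\cG(X)$ and has the interaction space $T_uK(\gamma_q)$. By Theorem~\ref{structure}(iii), its reduction to $Y$ is the identity. Hence $\psi_Y\doteq(\gamma_u)_Y$ satisfies \eqref{local}.

In a second step we assemble the automorphisms $\psi_Y$. If $Y\subset Y'$ both belong to $\cY$, the reduction of $\psi_{Y'}$ to $Y$ satisfies \eqref{local}, so it equals $\psi_Y$. For $A\in\cR(X)$, the operators $A_Y\doteq\psi_Y(p_Y(A))$ therefore satisfy $p_Y(A_{Y'})=A_Y$.

We claim that they form a Cauchy net. Otherwise there are $\varepsilon>0$ and an increasing sequence $Y_n\in\cY$ with $\|A_{Y_{n+1}}-A_{Y_n}\|>\varepsilon$ for all $n$. But $Y\doteq\bigcup_nY_n$ belongs to $\cY$, and $A_{Y_n}=p_{Y_n}(A_Y)$ converges to $A_Y$ in norm. This contradiction proves the claim.

So $\psi(A)\doteq\lim_YA_Y$ defines an endomorphism of $\cR(X)$ with $p_Y\psi=\psi_Yp_Y$ for all $Y\in\cY$. The same construction, applied to the $\psi_Y^{-1}$, yields its inverse, because the maps $p_Y$ separate the elements of $\cR(X)$. Every finite dimensional subspace lies in some $Y\in\cY$, hence $\psi\in\cG(X)$. By \eqref{local}, $\psi^{-1}\beta_q\psi=a_q$ for all $q\in\Q$.

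Finally, let $t\in\R$. The automorphism $\psi^{-1}\beta_t\psi\,a_{-t}$ has trivial affine part, so it lies in $\cG(X)$. It commutes with all $a_q=\psi^{-1}\beta_q\psi$. By Lemma~\ref{unique} it is the identity. The same lemma gives the uniqueness of $\psi$.
\end{proof}

The conjugation cannot be omitted, since any free dynamics can be disguised by an inner automorphism. The theorem says that $\psi(\phi)$ is a canonical field which generates the same algebra and obeys a linear equation of motion. This field also transforms affinely under the other spacetime symmetries.

\begin{cor}\label{group}
Let a group $G$ act on $\cR(X)$ by automorphisms. Assume that some abelian normal subgroup $N\subset G$ contains a one--parameter subgroup which acts as a dynamics with $\Xf=\{0\}$. Then a single $\psi\in\cG(X)$ conjugates the action of $G$ into an affine action.
\end{cor}

\begin{proof}
After conjugation we may assume that the one--parameter subgroup acts by a free dynamics $a_t$. Let $\beta=\gamma b$, with $\gamma\in\cG(X)$ and $b$ affine, be an automorphism such that all $\beta^{-1}a_t\beta$ are affine. Then $\gamma^{-1}a_t\gamma$ is affine, so it equals its affine part $a_t$. By Lemma~\ref{unique}, $\gamma=\id$. This argument applies first to the elements of $N$, and then, by normality, to all elements of $G$.
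\end{proof}

The corollary covers actions of the Poincar\'e and Galilei groups, $N$ being the group of spacetime translations. It is not assumed that the original field $\phi$ transforms covariantly.

If the linear flow is unitary, its finite dimensional invariant subspaces come from eigenvectors, and we arrive at a dichotomy.

\begin{cor}\label{sharp}
Let $T_t$ be a strongly continuous group of complex linear isometries of $X$. There exists a dynamics of $\cR(X)$ with linear part $T_t$ which is not conjugate to a free dynamics if and only if the group $T_t$ has an eigenvector in $X$.
\end{cor}

\begin{proof}
If $E\neq\{0\}$ is finite dimensional and invariant, then $E+iE$ contains an eigenvector. So in the absence of eigenvectors Theorem~\ref{main} applies.

Conversely, let $T_te=e^{i\omega t}e$ with $e\neq0$, and put $S=\C e$. Let $a_t$ be the free dynamics $\phi(f)\mapsto\phi(T_tf)$. In the Schr\"odinger representation of $\cR(S)$ it is given by $\Ad e^{it\omega N}$, where $N$ is the number operator. The projection $\Pi$ onto the kernel of $N$ is compact. So it belongs to $\cR(S)$, and it is fixed by $a_t$. Hence $\beta_t\doteq\Ad e^{it\varepsilon\Pi}\circ a_t$ is a dynamics with affine part $a_t$, for any real $\varepsilon$.

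Suppose that $\beta_t$ is conjugate to a free dynamics. Splitting off the affine part of the conjugating automorphism, we obtain $\psi\in\cG(X)$ with $\beta_t=\psi a_t\psi^{-1}$. The reduction $\psi_S$ is unitarily implemented by Proposition~\ref{known}(iv). So $\omega N+\varepsilon\Pi$ is unitarily equivalent to $\omega N$ plus a constant. Comparing spectra, we see that this fails for $\varepsilon=\omega/2$ if $\omega\neq0$, and for $\varepsilon=1$ if $\omega=0$.
\end{proof}

The dynamics obtained from norm convergent Dyson series are norm continuous in the interaction picture. In that situation no conjugation is needed, and $\Xf$ may be arbitrary.

\begin{teo}\label{pert}
Let $a_t$ be a free dynamics with linear part $T_t$. Let $\beta_t$ be a one--parameter group of automorphisms of $\cR(X)$ such that $t\mapsto\beta_ta_{-t}(A)$ is norm continuous for every $A$. Then $\beta_t$ has the linear part $T_t$, and
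\[
K(\beta_t)\subset\Xf,\qquad t\in\R .
\]
In particular, $\beta_t$ is free if $\Xf=\{0\}$.
\end{teo}

\begin{proof}
Put $\theta_t\doteq\beta_ta_{-t}$ and let $\Lambda_t$ be its linear part. Let $f\neq0$. If $\Lambda_tf$ and $\Lambda_{t'}f$ span different lines, then applying $p_{\R\Lambda_tf}$ gives $\|\theta_t(R(1,f))-\theta_{t'}(R(1,f))\|\ge1$. So the line $\R\Lambda_tf$ is locally constant in $t$, and hence equal to $\R f$. Thus $\Lambda_t$ is a scalar, and $\Lambda_t=\pm1$ because it preserves $\sigma$. Since $T_t$ and $\Lambda_tT_t$ are both one--parameter groups, $t\mapsto\Lambda_t$ is a homomorphism from $\R$ to $\{\pm1\}$. Therefore $\Lambda_t=1$.

Fix $t$ and put $K\doteq K(\theta_t)=K(\beta_t)$. The automorphisms
\[
\theta^{(u)}\doteq a_u\,\theta_t\,a_{-u}=\theta_u^{-1}\,\theta_{t+u}
\]
have trivial linear part and the interaction spaces $T_uK$. As $u\to0$, they converge to $\theta_t$ pointwise in norm.

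Let $E$ be finite dimensional, and write $E=(E\cap\Xf)\oplus E_1$. Let $Z$ be a finite dimensional invariant subspace containing $E\cap\Xf$. By Lemma~\ref{generic} and Baire's theorem, there is a sequence $u_n\to0$ with $T_{-u_n}E_1\cap(K+Z)=\{0\}$. This implies $E\cap T_{u_n}K\subset\Xf$.

Now let $\ell\in\Xf^\circ$. On $E$ it agrees with a functional which vanishes on $T_{u_n}K$. Hence the reductions of $\theta^{(u_n)}$ to $E$ commute with $\delta_\ell$, and so does their limit $(\theta_t)_E$. As $E$ was arbitrary, $\theta_t$ commutes with $\delta_\ell$. By Theorem~\ref{structure}(ii), $K\subset\Xf$.
\end{proof}

\begin{rems}
(a) Let $a_t=\Ad e^{itH_0}$ in a regular representation, and let $V$ be any bounded selfadjoint operator there. The unitaries $e^{it(H_0+V)}e^{-itH_0}$ are norm continuous in $t$. So the theorem applies whenever $\Ad e^{it(H_0+V)}$ preserves $\cR(X)$ for all $t$.

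(b) Consider a pinned harmonic crystal with nonzero nearest neighbor coupling, with $X=\ell^1(\Z^d)$ or $X=\ell^2(\Z^d)$. Its dispersion relation is analytic and nonconstant, so $\Xf=\{0\}$. Hence every dynamics of $\cR(X)$ having this linear part is conjugate to a free one. Those which are norm continuous relative to the harmonic flow are themselves free. For the potentials considered in \cite{Ka}, that paper gives finer information at fixed times.
\end{rems}

\section{Conclusions}

The resolvent algebra of an infinite system can carry interaction only in countably many modes at a time. This is incompatible with continuous translation symmetry, for the resolvent algebra as well as for Segal's algebra. It is also incompatible with the spreading of wave packets, in the sense that a dynamics whose linear part has no finite dimensional invariant subspace is a free dynamics written in other variables. The lattice models of \cite{BG,Bu17} escape both obstructions because their free evolution consists of independent oscillators. For interacting fields in the continuum, one has to admit operators which are not norm limits of functions of finitely many fields, as is done in \cite{Bu18,Bu20}.

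Two questions are not settled here. We have not treated the gauge invariant subalgebra of $\cR(X)$ by itself, whose automorphisms need not extend to the field. Nor have we classified the dynamics with $\Xf\neq\{0\}$. Theorems~\ref{main} and \ref{pert} suggest that each of them is conjugate to a dynamics whose interaction spaces lie in $\Xf$.

\end{document}
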